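\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbf R}
\newcommand{\Y}{\mathbf Y}

\title{Empirical risk minimization in inverse problems:\\
Upper bounds without peeling or adaptive truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $f$ is to be estimated from noisy observations of $Af$, where $A$ is a known linear operator. Klemel\"a and Mammen bounded the mean integrated squared error of the $\delta$-net minimizer and of the dense minimizer of an $L_2$ empirical risk, under Gaussian white noise and in density estimation. We derive all of these bounds from one elementary inequality for the expected maximum over a finite set. The main simplification concerns entropy with bracketing. A chain that descends along upper brackets has nonpositive links, and these have sub-Gaussian upper tails, so adaptive truncation is unnecessary. The bounds for the dense minimizer are obtained for every sample size and without three of the five original assumptions.
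\end{abstract}

\noindent{\em AMS subject classification:} 62G07.\\
{\em Keywords:} bracketing, chaining, empirical risk minimization, inverse problems.

\section{Introduction}

We are concerned with recovering a function $f:\R^d\to\R$, known to lie in a class $\F$, from noisy data on a linear image $Af$. \citet{KM09,KM10} studied two minimizers of an $L_2$ empirical risk. The $\delta$-net minimizer searches a finite net of $\F$, and the dense minimizer searches all of $\F$. Their main result bounds the mean integrated squared error (MISE) of these estimators in terms of the entropy of $\F$ and the adjoint of $A^{-1}$. It consists of three statements: their Theorem~1 for the $\delta$-net minimizer, and their Theorems~3 and~4 for the dense minimizer under white noise and in density estimation. This note gives a short, self-contained proof of all three. Their lower bound and their examples are not discussed.

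The operator $A$ maps $L_2(\R^d)$ into $L_2(\Y)=L_2(\Y,\nu)$. In density estimation the data are independent variables $Y_1,\dots,Y_n$ with density $Af$ with respect to $\nu$. In the Gaussian white noise model the data are $dY_n=(Af)\,d\nu+n^{-1/2}dW$, where $\int h\,dW$ is linear in $h\in L_2(\Y)$ and has law $N(0,\|h\|_2^2)$. Put
$$
P_nh=\begin{cases}\int h\,dY_n, & \text{white noise,}\\[2pt]
n^{-1}\sum_{i=1}^n h(Y_i), & \text{density estimation,}\end{cases}
\qquad
\nu_n(h)=P_nh-\int h\,(Af)\,d\nu .
$$
Let $Q=(A^{-1})^*$. This operator is linear and one-to-one, it is closed like every adjoint, and it satisfies $\int (Af)(Qg)\,d\nu=\int fg$. Its domain is assumed to contain $\F$ and the nets used below. The empirical risk is
\begin{equation}\label{risk}
\gamma_n(g)=\|g\|_2^2-2P_n(Qg)=\|g-f\|_2^2-\|f\|_2^2-2\nu_n(Qg).
\end{equation}

The original proofs integrate tail bounds for a weighted empirical process. For the dense minimizer they use the peeling device and a separate chaining lemma for each model. The longest part is the lemma for density estimation, which rests on the adaptive truncation of \citet{Bass85} and \citet{Oss87}. Later streamlined treatments of bracketing, such as \citet{Pol02} and \citet{GL13}, retain this truncation.

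Our proof has two ingredients. The first is known: one subtracts a quadratic term from the process and bounds the expected maximum directly. This replaces the tail bounds and the peeling. It is the offset method of \citet[Lemmas~5 and~6]{LRS15}, who work with Rademacher processes and empirical covering numbers, and it is the closest earlier work to ours. For finite classes the idea goes back at least to \citet{Bar91}; see also \citet{BGS16}. Our proof for the $\delta$-net minimizer is an adaptation of this method. For the dense minimizer we combine it with the chaining of \citet{Dud67}.

The second ingredient removes the truncation. Only an upper bound for $\nu_n(Qg)$ is needed, so we approach $Qg$ from above, through the running minima of its upper brackets. Every link of this chain is a nonpositive function. For such a function the upper tail of $\nu_n$ is sub-Gaussian, however large the function is in absolute value. Density estimation then follows from the same calculation as white noise. Running minima of brackets are standard and appear, for example, in \citet{GL13}. The one-sided tail bound is also known; see \citet{Mau03}. The value of one-sided estimates in risk minimization was stressed by \citet{Men15}. We have not seen these facts combined to eliminate adaptive truncation.

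\paragraph{Contents}
Section~\ref{netsec} states the bound for the $\delta$-net minimizer, and Section~\ref{densesec} states the bounds for the dense minimizer. The proofs are in Section~\ref{proofsec}.

\paragraph{Notation}
We write $\|\cdot\|_2$ for the norm of both $L_2(\R^d)$ and $L_2(\Y)$. Logarithms are natural. For finite sets $\mathcal A,\mathcal B\subset L_2(\R^d)$, let
$$
\varrho(Q,\mathcal A,\mathcal B)=\max\left\{\frac{\|Q(g-h)\|_2}{\|g-h\|_2}: g\in\mathcal A,\ h\in\mathcal B,\ g\ne h\right\},
$$
with $\max\emptyset=0$. In density estimation we assume throughout that $\sup_{g\in\F}\|Ag\|_\infty\le B<\infty$, and $B'$ denotes a uniform bound specified in each theorem. Inequalities between functions are pointwise in this model. In the white noise model we set
$$
B=1,\qquad B'=0,
$$
so that the same formulas serve for both models.

\section{$\delta$-net minimizer}\label{netsec}

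\paragraph{Definition of the estimator}
A $\delta$-net $\F_\delta$ is a finite set such that every member of $\F$ is within $L_2$ distance $\delta$ of some member of $\F_\delta$. The $\delta$-net minimizer $\hat f$ is a minimizer of $\gamma_n$ over $\F_\delta$.

\paragraph{An upper bound to MISE}
Write $\varrho=\varrho(Q,\F_\delta,\F_\delta)$.

\begin{theorem}\label{netthm}
In density estimation, assume that $\|Q\phi\|_\infty\le B'$ for $\phi\in\F_\delta$. Then, in both models, for $f\in\F$ and $0<\xi<1/2$,
\begin{equation}\label{netbound}
E\|\hat f-f\|_2^2\le\frac{1+2\xi}{1-2\xi}\,\delta^2
+\frac1{1-2\xi}\left(\frac{2B\varrho^2}{\xi}+\frac{4B'}3\right)\frac{\log(\#\F_\delta)}{n}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{netproof}.

\begin{remark}
Theorem~1 of \citet{KM09} is the bound
\begin{equation}\label{KMbound}
E\|\hat f-f\|_2^2\le\frac{1+2\xi}{1-2\xi}\,\delta^2
+\frac{\xi C_\tau}{1-2\xi}\cdot\frac{\varrho^2\,(\log(\#\F_\delta)+1)}{n},
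\end{equation}
for $C_\tau>0$ and $C_\tau^{-1}\bigl(4B'/3+\sqrt{16B'^2/9+2C_\tau B}\,\bigr)\le\xi<1/2$. In density estimation they also require $\varrho\ge1$, and they state the bound $B'$ for $\F$ and apply it to the members of the net. Their condition on $\xi$ gives $\xi C_\tau\ge 2B/\xi+8B'/3$. Hence $2B\varrho^2/\xi+4B'/3\le\xi C_\tau\varrho^2$, and \eqref{netbound} implies \eqref{KMbound} with the same constants.
\end{remark}

\section{Dense minimizer}\label{densesec}

\paragraph{Definition of the estimator}
Suppose that $\sup_{g\in\F}\|g\|_2\le B_2<\infty$. A dense minimizer is an estimator $\hat f\in\F$ with
$$
\gamma_n(\hat f)\le\inf_{g\in\F}\gamma_n(g)+\epsilon ,
$$
where $\epsilon\ge0$. In the white noise model this definition requires a choice of version of the process $g\mapsto P_n(Qg)$. As usual, we take a version that is separable on $(\F,\|\cdot\|_2)$.

In each model we are given finite nets $\F_u$, $u>0$, described below, and constants $c>0$ and $0\le a<1$. The entropy integral is
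\begin{equation}\label{entint}
G(\delta)=\int_0^\delta cu^{-a}\sqrt{\log(\#\F_u)}\,du,\qquad 0<\delta\le B_2 .
\end{equation}
We fix any $C>0$ and let $\psi_n\in(0,B_2]$ satisfy
\begin{equation}\label{rate}
\psi_n^2\ge Cn^{-1/2}G(\psi_n).
\end{equation}

\subsection{Gaussian white noise}

Here $\F_u$ is a $u$-net of $\F$.

\begin{theorem}\label{whitethm}
Assume that $\varrho(Q,\F_u,\F_{2u})\le cu^{-a}$ for $0<u\le B_2$. Then, for every $f\in\F$ and every $n$ for which \eqref{rate} holds,
\begin{equation}\label{densebound}
E\|\hat f-f\|_2^2\le C'\psi_n^2+2\epsilon ,
\end{equation}
where $C'$ depends only on $a$ and $C$.
\end{theorem}

\subsection{Density estimation}

Here $\F_u$ is a $u$-bracketing net. This is a finite set of pairs $(g^L,g^U)$ with $\|g^U-g^L\|_2\le u$, such that each $g\in\F$ satisfies $g^L\le g\le g^U$ for one of the pairs. The sets of lower and upper functions are denoted by $\F_u^L$ and $\F_u^U$.

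\begin{theorem}\label{densthm}
Assume that $\varrho(Q,\F_u^L,\F_u^U)\le cu^{-a}$ for $0<u\le B_2$, that $g\ge0$ implies $Qg\ge0$, and that $\|Qg\|_\infty\le B'$ for $g\in\F_{B_2}^L\cup\F_{B_2}^U$. Then \eqref{densebound} holds for every $f\in\F$ and every $n$ for which \eqref{rate} holds, where $C'$ depends only on $a,c,C,B,B'$ and $B_2$.
\end{theorem}

Theorems~\ref{whitethm} and~\ref{densthm} are proved together in Sections~\ref{chainsec} and~\ref{denseproof}.

\begin{remark}
These statements contain Theorems~3 and~4 of \citet{KM09}. There the operator norm is assumed to equal $cu^{-a}$, so that their entropy integral is \eqref{entint}. In density estimation their norm is the larger of $\varrho(Q,\F_u^L,\F_u^U)$ and $\varrho(Q,\F_u^L,\F_{2u}^L)$. They assume in addition that $G(\delta)/\delta^2$ and the integrand of $G$ are decreasing, that $G(\delta)\delta^{a-1}\to\infty$ as $\delta\to0$, that $n\psi_n^{2(1+a)}\to\infty$, and that $n$ is large. None of these additional conditions is used here.
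\end{remark}

\section{Proofs}\label{proofsec}

\subsection{A preliminary lemma}

The following one-sided form of Bernstein's bound is the only probability inequality we need. Note that the functions are not required to be bounded below.

\begin{lemma}\label{maxlemma}
Let $\mathcal H\subset L_2(\Y)$ be a nonempty set of at most $N$ functions. In density estimation, suppose that $h\le b$ for all $h\in\mathcal H$, where $b\ge0$. In the white noise model, put $b=0$. Then, for every $\kappa>0$,
\begin{equation}\label{offset}
E\max_{h\in\mathcal H}\bigl\{2\nu_n(h)-\kappa\|h\|_2^2\bigr\}
\le\left(\frac{2B}\kappa+\frac{2b}3\right)\frac{\log N}n .
\end{equation}
If $b=0$ and $\|h\|_2\le\sigma$ for all $h\in\mathcal H$, then
\begin{equation}\label{subgauss}
E\max_{h\in\mathcal H}\nu_n(h)\le\sigma\sqrt{2Bn^{-1}\log N}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=(B/\kappa+b/3)^{-1}$. We first show that, for $h\in\mathcal H$,
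\begin{equation}\label{mgf}
E\exp\{n\lambda\nu_n(h)\}\le\exp\{n\lambda\kappa\|h\|_2^2/2\}.
\end{equation}
Under white noise this is an equality, since $\lambda=\kappa$ and $\nu_n(h)\sim N(0,\|h\|_2^2/n)$. In density estimation we have $\lambda b<3$, and for $x\le b$,
$$
e^{\lambda x}\le1+\lambda x+\frac{\lambda^2x^2}{2(1-\lambda b/3)}=1+\lambda x+\frac{\lambda\kappa x^2}{2B}.
$$
For $x\le0$ this follows from Taylor's formula, and for $0<x\le b$ from the exponential series and $k!\ge2\cdot3^{k-2}$, $k\ge2$. Since $Eh^2(Y_1)\le B\|h\|_2^2$, we get $Ee^{\lambda h(Y_1)}\le\exp\{\lambda Eh(Y_1)+\lambda\kappa\|h\|_2^2/2\}$. Independence gives \eqref{mgf}.

Let $Z$ be the maximum in \eqref{offset}. By Jensen's inequality and \eqref{mgf},
$$
e^{n\lambda EZ/2}\le Ee^{n\lambda Z/2}
\le\sum_{h\in\mathcal H}E\exp\{n\lambda\nu_n(h)-n\lambda\kappa\|h\|_2^2/2\}\le N,
$$
which is \eqref{offset}. For $b=0$ it gives $2E\max_h\nu_n(h)\le\kappa\sigma^2+2B\log N/(\kappa n)$. The infimum over $\kappa$ yields \eqref{subgauss}.
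\end{proof}

\subsection{Proof of Theorem~\ref{netthm}}\label{netproof}

If the net has one element there is nothing to prove, so let $\varrho>0$. Choose $\phi_0\in\F_\delta$ with $\|\phi_0-f\|_2\le\delta$. Let $Z$ be the maximum in \eqref{offset} for $\mathcal H=\{Q(\phi-\phi_0):\phi\in\F_\delta\}$ and $\kappa=\xi/\varrho^2$. By \eqref{risk} and $\gamma_n(\hat f)\le\gamma_n(\phi_0)$,
\begin{align*}
\|\hat f-f\|_2^2&\le\delta^2+2\nu_n\bigl(Q(\hat f-\phi_0)\bigr)\\
&\le\delta^2+\xi\|\hat f-\phi_0\|_2^2+Z
\;\le\;(1+2\xi)\delta^2+2\xi\|\hat f-f\|_2^2+Z .
\end{align*}
Rearrange, take expectations, and apply \eqref{offset} with $b=2B'$. \qed

\begin{remark}
The same lines give the oracle inequality for additive models under white noise. Let $\F_\delta\subset\F_{1,\delta}\oplus\dots\oplus\F_{p,\delta}$, and suppose that $\|\sum_jg_j\|_2^2\ge c_0\sum_j\|g_j\|_2^2$ for $g_j\in\F_{j,\delta}-\F_{j,\delta}$, where $c_0>0$. Put $\varrho_j=\varrho(Q,\F_{j,\delta},\F_{j,\delta})$. Apply \eqref{offset} to each component of $\phi-\phi_0$ with $\kappa_j=\xi c_0/\varrho_j^2$, omitting components whose net is a single point. The display above then holds with $Z$ equal to the sum of the resulting maxima. For $\xi=1/4$ we obtain
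$$
E\|\hat f-f\|_2^2\le3\delta^2+\frac{16}{c_0n}\sum_{j=1}^p\varrho_j^2\log(\#\F_{j,\delta}).
$$
Theorem~5 of \citet{KM09} has $32$ in place of $16$, and a further term $32(\sum_j\varrho_j)^2/(c_0n)$.
\end{remark}

\subsection{Construction of the chains}\label{chainsec}

Fix $f\in\F$ and $\delta\in(0,B_2]$. For $k\ge0$ write
$$
\delta_k=2^{-k}\delta,\qquad N_k=\#\F_{\delta_k},\qquad r_k=c\delta_k^{1-a},\qquad\rho=c\delta^{-a}.
$$
Let $\G=\F$ in density estimation, and let $\G$ be any finite subset of $\F$ containing $f$ in the white noise model.

\begin{lemma}\label{chainlemma}
Under the assumptions of Theorem~\ref{whitethm} or Theorem~\ref{densthm}, there are nonrandom functions $w$ and $v_k=v_k(g)$ in $L_2(\Y)$, for $k\ge0$ and $g\in\G$, with the following properties.
\begin{enumerate}
\item As $g$ ranges over $\G$, the tuple $(v_0,\dots,v_k)$ takes at most $N_0\cdots N_k$ values.
\item $\|v_0-w\|_2\le\rho\,(\|g-f\|_2+3\delta)$, and $\|v_k-v_{k-1}\|_2\le3r_k$ for $k\ge1$.
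\item In density estimation, $v_0-w\le2B'$, and $v_k-v_{k-1}\le0$ for $k\ge1$.
\item $\nu_n(Qg-v_k)\le R_k$ for all $g\in\G$, where $R_k$ does not depend on $g$ and $ER_k\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Gaussian white noise.}
Choose $\phi_k\in\F_{\delta_k}$ within $\delta_k$ of $g$, and $\phi^*\in\F_{2\delta}$ within $2\delta$ of $f$. Put $v_k=Q\phi_k$ and $w=Q\phi^*$. Property~1 is clear. Property~2 follows from $\|\phi_0-\phi^*\|_2\le\|g-f\|_2+3\delta$ and $\|\phi_k-\phi_{k-1}\|_2\le3\delta_k$. Since $\sum_kr_k<\infty$, the sequence $v_k$ converges in $L_2(\Y)$. Its limit is $Qg$, because $\phi_k\to g$ and $Q$ is closed. Hence Property~4 holds with $R_k=\sum_{g\in\G}|\nu_n(Qg-v_k(g))|$.

\medskip\noindent{\em Density estimation.}
Positivity of $Q$, applied to the brackets in $\F_{B_2}$, shows that $|Qg|\le B'$ for all $g\in\F$. Choose $(l_k,u_k)\in\F_{\delta_k}$ with $l_k\le g\le u_k$, and put
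$$
v_k=\min\{B',Qu_0,\dots,Qu_k\},\qquad w=Qf .
$$
Properties~1 and~3 are clear. Positivity gives $Ql_k\le Qg\le v_k\le Qu_k$, and so
\begin{equation}\label{sandwich}
v_k-Qg\ge0,\qquad\|v_k-Qg\|_2\le\|Q(u_k-l_k)\|_2\le r_k .
\end{equation}
Since $0\le v_{k-1}-v_k\le v_{k-1}-Qg$, we have $\|v_k-v_{k-1}\|_2\le r_{k-1}\le2r_k$. Next, let $(l^*,u^*)\in\F_\delta$ be a bracket containing $f$. Because $Qf\le B'$,
$$
|v_0-Qf|\le|Qu_0-Qf|\le|Q(u_0-l^*)|+Q(u^*-l^*).
$$
The two terms on the right have norms at most $\rho(\|g-f\|_2+2\delta)$ and $\rho\delta$. This proves Property~2. Finally, by \eqref{sandwich} and the Cauchy--Schwarz inequality,
$$
\nu_n(Qg-v_k)\le\int(v_k-Qg)(Af)\,d\nu\le B^{1/2}r_k ,
$$
which is Property~4.
\end{proof}

\subsection{Proof of Theorems~\ref{whitethm} and~\ref{densthm}}\label{denseproof}

By \eqref{risk} and $\gamma_n(\hat f)\le\gamma_n(f)+\epsilon$, we have $\|\hat f-f\|_2^2\le\epsilon+2\nu_n(Q\hat f)-2\nu_n(Qf)$. Therefore
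\begin{equation}\label{basic}
\|\hat f-f\|_2^2\le2\epsilon+2T(\F),\qquad
T(\G)=\sup_{g\in\G}\bigl\{2\nu_n(Qg)-2\nu_n(Qf)-\tfrac12\|g-f\|_2^2\bigr\}.
\end{equation}
Under white noise, separability and monotone convergence show that $ET(\F)$ is the supremum of $ET(\G)$ over finite sets $\G\ni f$. So in both models it suffices to bound $ET(\G)$ for the sets $\G$ of Lemma~\ref{chainlemma}. In density estimation this expectation may be read as an outer one, since we bound $T(\G)$ by measurable variables.

For $K\ge1$, write
$$
Qg-Qf=(v_0-w)+\sum_{k=1}^K(v_k-v_{k-1})+(Qg-v_K)+(w-Qf).
$$
Put $\kappa=1/(4\rho^2)$ and
$$
Z=\max_{g\in\G}\bigl\{2\nu_n(v_0-w)-\kappa\|v_0-w\|_2^2\bigr\},\qquad
M_k=\max_{g\in\G}\nu_n(v_k-v_{k-1}).
$$
Property~2 gives $\kappa\|v_0-w\|_2^2\le\frac12\|g-f\|_2^2+\frac92\delta^2$. Together with Property~4, this yields
\begin{equation}\label{pathwise}
T(\G)\le\tfrac92\delta^2+Z+2\sum_{k=1}^KM_k+2R_K+2\nu_n(w-Qf).
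\end{equation}
The last term has mean zero. By Properties~1--3, we may apply \eqref{offset} to $Z$ with $b=2B'$, and \eqref{subgauss} to $M_k$. Thus
$$
EZ\le\Bigl(8B\rho^2+\frac{4B'}3\Bigr)\frac{\log N_0}n,\qquad
EM_k\le3r_k\sqrt{\frac{2B}n}\,\sum_{j=0}^k\sqrt{\log N_j}.
$$
Let $S(\delta)=\sum_{j\ge0}r_j\sqrt{\log N_j}$. Take expectations in \eqref{pathwise}, let $K\to\infty$, and exchange the two sums, using $\sum_{k\ge j}r_k=r_j/(1-2^{a-1})$. By \eqref{basic},
\begin{equation}\label{fixedscale}
E\|\hat f-f\|_2^2\le2\epsilon+9\delta^2+\Bigl(16B\rho^2+\frac{8B'}3\Bigr)\frac{\log N_0}n
+\frac{12\sqrt{2B}}{1-2^{a-1}}\cdot\frac{S(\delta)}{\sqrt n}.
\end{equation}

It remains to choose $\delta$. The substitution $u=2^{-j}\delta$ in the $j$th term of $S$ gives
$$
\int_{\psi_n/2}^{\psi_n}S(\delta)\,\frac{d\delta}\delta=G(\psi_n).
$$
Since $\log2>1/2$, there is a $\delta\in[\psi_n/2,\psi_n]$ with $S(\delta)\le2G(\psi_n)\le2\sqrt n\,\psi_n^2/C$. The first term of $S(\delta)$ is $\rho\delta\sqrt{\log N_0}$, so that $\rho^2n^{-1}\log N_0\le16\psi_n^2/C^2$. Also, $\rho\ge cB_2^{-a}$. Inserting these bounds in \eqref{fixedscale} proves \eqref{densebound} with
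$$
C'=9+\frac{256B}{C^2}+\frac{128B'B_2^{2a}}{3c^2C^2}+\frac{24\sqrt{2B}}{(1-2^{a-1})\,C}.
$$
This completes the proof. \qed

\begin{remark}
If the $k$th links were only known to satisfy $v_k-v_{k-1}\le b_k$, Lemma~\ref{maxlemma} would add $b_k\log(N_0\cdots N_k)/(3n)$ to the bound for $EM_k$. The $L_2$ size of the brackets gives no control of these terms, and the purpose of adaptive truncation is to keep them small. Along a descending chain, $b_k=0$.
\end{remark}

\end{document}
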